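\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cE}{\check{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Rs}{{\mathsf R}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cq}{\check q}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\vv}{{\mathrm v}}
\newcommand{\ww}{{\mathrm w}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title[Coproduct for extensions of quantum toroidal $\gl_1$]
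{The coproduct for extensions of a commuting pair of quantum toroidal $\gl_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin conjectured that their algebras $\A_{M,N}$, which extend
two commuting quantum toroidal $\gl_1$ algebras, have a coproduct from
$\A_{M,N_1+N_2}$ to a completion of $\A_{M,N_1}\otimes\A_{M,N_2}$.
We construct it for all $M,N_1,N_2$, completing with respect to both the
homogeneous and the principal grading. Its matrix elements are rational in the
parameter which counts the principal degree, so any two admissible modules in
generic position have a tensor product. This yields all the predicted free field
representations, for even and odd $M$. We also show, for every $M$, that the
conjecture is false if only the homogeneous completion is allowed.
\end{abstract}

\keywords{quantum toroidal algebra, coproduct, fused currents, R matrix}

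\maketitle

\section{Introduction}

Two vertex algebras can often be glued into a larger one by adjoining products of
intertwining operators with mutually inverse monodromies; see \cite{CG}, and
\cite{LL} for affine Yangians. Feigin, Jimbo and Mukhin \cite{FJM1} proposed a
$q$-deformation of this procedure. Its input is a commuting pair $\E_1,\cE_1$ of
quantum toroidal $\gl_1$ algebras, with parameters and levels related through two
integers $M,N$. Its output is an algebra $\A_{M,N}$, generated over this pair by
currents $X^\pm_i(z)$. For $M=\pm1$ one gets the affinization of shifted quantum
affine $\gl_2$ studied in \cite{FJM2}.

Conjecture 3.4 of \cite{FJM1} states that the Drinfeld coproduct of
$\E_1\otimes\cE_1$ extends to a coassociative homomorphism
$\A_{M,N_1+N_2}\to\A_{M,N_1}\hat\otimes\A_{M,N_2}$ by the rule
\begin{align*}
X^+\mapsto X^+\otimes1+\Rc^{-1}(1\otimes X^+)\Rc\,,\qquad
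X^-\mapsto \Rc^{-1}(X^-\otimes1)\Rc+1\otimes X^-\,.
\end{align*}
Here $\Rc$ is the universal $R$ matrix of $\E_1\otimes\cE_1$, and the completion
is taken in the homogeneous grading. Two special cases were known. One can multiply
any admissible module by a Fock module of color $1$, see \cite{FJM2} and
\cite[Theorem 4.5]{FJM1}. For odd $M$, screened vertex operators give an action on
the product of two basic modules $\Fb_{2;2}$, see \cite[Theorem 4.8]{FJM1}; an
extension to more copies is sketched in Appendix C of that paper.
\medskip

In this article we determine in what sense the conjecture is true.

The coproduct exists for all $M,N_1,N_2$ once we complete also in the principal
grading (Theorem \ref{thm:main}). It is given by the formulas above, with a sign
when $N_1$ is odd and a half-integer shift of labels when $N_2$ is odd. We also
prove the expansion in fused currents suggested at the end of
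\cite[Section 4.3]{FJM1}, with the same sign.

On admissible modules the coproduct is a Laurent series in a parameter $t$ which
twists the first factor. We show that this series is a rational function and
locate its poles (Theorem \ref{thm:rat}). Away from the poles we obtain tensor
products over $\C$. In particular all the representations
$\Fb_{1^a,2^b,3^c;1^d,2^b,3^c}$ expected in \cite{FJM1} exist, for every $M$
(Theorem \ref{thm:fock}).

The second completion cannot be dropped. For every $M$ and all $N_1,N_2\ge|M|-1$ we
find two admissible modules on whose product the action of $\E_1\otimes\cE_1$ has no
graded extension to $\A_{M,N_1+N_2}$ (Theorem \ref{thm:no}). Thus the literal form
of the conjecture fails.
\medskip

The shape of the coproduct is that of Majid's double bosonization \cite{Ma}.
Deforming a Drinfeld coproduct by a parameter and proving rationality is an idea of
Hernandez \cite{H}, developed further in \cite{GT}. Other topological coproducts
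on quantum toroidal and quantum loop algebras are constructed in \cite{L},
\cite{N3}. The main difficulty in our setting is the quadratic relation between
the currents $X^\pm_i(z)$, whose mixed terms a priori have unwanted poles. We show
that the adjoint action of $\E_1\otimes\cE_1$ controls all these poles by the
behavior at a single point.

We leave open whether the homogeneous completion suffices for some pairs with
$\min(N_1,N_2)<|M|-1$. We do not discuss the antipode, nor the different, finite
type coproduct announced in \cite{FJM1} for $|M|\le1$.
\medskip

Section \ref{sec:gl1} collects what we need about $\E_1$ and its $R$ matrix.
Section \ref{sec:A} recalls $\A_{M,N}$ and states the main theorem.
Section \ref{sec:rep} treats tensor products of modules. The statements about the
$R$ matrix are proved in Appendix \ref{app:R}, and the main theorem in Appendix
\ref{app:proof}.
\medskip

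\noindent{\it Notation.}\quad
The parameters satisfy $q_1q_2q_3=1$, and $q_1,q_2$ are multiplicatively
independent. Powers are defined by logarithms with $\sum_i\log q_i=0$. We write
$q=q_1$, $s_i=q_i^{1/2}$, $\beta=-\log q_3/\log q_1$ and
$\delta(x)=\sum_{k\in\Z}x^k$. We put $(x;q)_n=\prod_{r=0}^{n-1}(1-q^rx)$ for
$n\ge0$ and $(x;q)_n=1/(q^nx;q)_{-n}$ for $n<0$. Duals of graded spaces are graded
duals.

\section{Quantum toroidal $\gl_1$ algebra.}\label{sec:gl1}

We follow the conventions of \cite{FJM1}, with $\psi_0=1$.

\subsection{Conventions}
Put
\begin{gather*}
g(z,w)=\prod_{i=1}^3(z-q_iw)\,,\qquad \eta(z,w)=-\frac{g(w,z)}{g(z,w)}\,,\qquad
\kappa_r=\prod_{i=1}^3(1-q_i^r)\,,\\
c_1=\frac{\kappa_1}{s_1-s_1^{-1}}\,,\qquad
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)}\,,
\end{gather*}
and let $\omega^\pm(x)$ be the expansion of $\omega(x)$ in powers of $x^{\pm1}$.
Algebra $\E_1$ has an invertible central element $C$ and currents
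$e(z)=\sum e_kz^{-k}$, $f(z)=\sum f_kz^{-k}$,
$\psi^\pm(z)=\exp\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r}$. The relations are
$[h_r,h_s]=\delta_{r+s,0}(C^r-C^{-r})/(r\kappa_r)$ and, for $r>0$,
\begin{gather}
[h_r,e(z)]=-\frac{z^r}{rC^r}e(z)\,,\qquad [h_{-r},e(z)]=\frac{z^{-r}}{r}e(z)\,,
\label{he}\\
[h_r,f(z)]=\frac{z^r}{r}f(z)\,,\qquad [h_{-r},f(z)]=-\frac{C^rz^{-r}}{r}f(z)\,,
\label{hf}\\
\kappa_1[e(z),f(w)]=\delta(Cw/z)\psi^+(w)-\delta(Cz/w)\psi^-(z)\,,\label{ef}\\
g(z,w)e(z)e(w)=-g(w,z)e(w)e(z)\,,\nn\\
g(w,z)f(z)f(w)=-g(z,w)f(w)f(z)\,,\nn
\end{gather}
together with $\mathrm{Sym}\,z_1z_2^2[a(z_1),[a(z_2),a(z_3)]]=0$ for $a=e,f$.
Relations \eqref{he}, \eqref{hf} give
\begin{gather}
\psi^+(z)e(w)=\eta(Cz,w)e(w)\psi^+(z)\,,\qquad
\psi^-(z)e(w)=\eta(z,w)e(w)\psi^-(z)\,,\label{psie}\\
\psi^+(z)f(w)=\eta(w,z)f(w)\psi^+(z)\,,\label{psif}
\end{gather}
with $\eta$ expanded in $z^{\mp1}$ in the relations for $\psi^\pm$. We adjoin an
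invertible central element $K$ and write $\E_1[K]$ for the result. The coproduct
is defined by declaring $C,K$ grouplike and
\begin{align}
\Delta e(z)&=e(z)\otimes1+\psi^-(z)\otimes e(C_1z)\,,&
\Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(C_1z)\,,\label{copro}\\
\Delta f(z)&=f(C_2z)\otimes\psi^+(z)+1\otimes f(z)\,,&
\Delta\psi^+(z)&=\psi^+(C_2z)\otimes\psi^+(z)\,,\nn
\end{align}
where $C_1=C\otimes1$, $C_2=1\otimes C$. The homogeneous degree, or simply degree,
of $e_k,f_k,h_k$ is $k$. The principal degrees of $e_k,f_k,h_k$ are $1,-1,0$.

\subsection{Fused currents}
A module $W$ is admissible if $C$ acts by a scalar and $W$ is graded by degree,
with finite-dimensional components which vanish in large degree. For $\vv\in W$
and $\xi\in W^*$, the quadratic relation shows that
$\xi(e(u_1)\cdots e(u_n)\vv)$ is the expansion in $|u_1|\gg\dots\gg|u_n|$ of
\begin{align}\label{corr}
P(u_1,\dots,u_n)\prod_{a<b}\frac{u_a-u_b}{g(u_a,u_b)}\,,
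\end{align}
where the numerator $P$ is a symmetric Laurent polynomial. The same holds for $f$,
with $g(u_b,u_a)$ in the denominator. Specializing these rational functions
defines the currents
\begin{gather*}
e^{(r)}(z)=c_1^re(z)e(qz)\cdots e(q^{r-1}z)\,,\qquad
f^{(r)}(z)=(-c_1)^rf(q^{r-1}z)\cdots f(z)\,,\\
k_0^\pm(z)=K^{\pm1}\exp\sum_{r>0}\frac{\kappa_rh_{\pm r}z^{\mp r}}{q^{\mp r}-1}\,,
\qquad k_r^+=f^{(r)}k_0^+\,,\qquad k_r^-=k_0^-e^{(r)}\,.
\end{gather*}
We have $k_0^\pm(qz)=\psi^\pm(z)k_0^\pm(z)$. By \cite{FJM2}, see
\cite[Lemma 2.4]{FJM1},
\begin{align}
\Delta k_r^+(z)&=\sum_{a+b=r}k^+_a(C_2z)\otimes k^+_b(q^az)\,,\label{Dk}\\
\Delta k_r^-(z)&=\sum_{a+b=r}k^-_a(q^bz)\otimes k^-_b(C_1z)\,.\nn
\end{align}

\subsection{The $R$ matrix}\label{sec:R}
We need the $R$ matrix in a form adapted to admissible modules. Let $\Nc^+_n$ and
$\Nc^-_n$ be spanned by the products of $n$ elements $e_k$ and $f_k$, respectively.
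Set $\bar e=\kappa_1e$, $\bar f=-\kappa_1f$ and
\begin{align}\label{B}
B(u,z)=\sum_{\pi\in\mathfrak S_n}\ \prod_{a=1}^n\delta(u_a/z_{\pi(a)})
\prod_{a<b,\ \pi(a)>\pi(b)}\eta(u_a,u_b)\,.
\end{align}
Define the \emph{symbols}
\begin{align*}
\sigma\bigl(\bar f(z_1)\cdots\bar f(z_n)\bigr)=B(u,z)\,,\qquad
\sigma^*\bigl(\bar e(u_1)\cdots\bar e(u_n)\bigr)=B(u,z)\,.
\end{align*}
In the first formula we take coefficients in $z$. They are rational functions of
$u$, which we expand in $|u_1|\gg\dots\gg|u_n|$. In the second formula the roles of
$u$ and $z$ are exchanged. The following is the shuffle realization of $\E_1$
\cite{S}, \cite{N1}; for complex parameters as above see
\cite[Proposition 3.1]{FJMM}.

\begin{thm}\label{thm:shuffle}
The map $\sigma$ is a well defined isomorphism from $\Nc_n^-$ onto the space of
functions \eqref{corr} which satisfy the wheel conditions: $P=0$ whenever
$(u_1,u_2,u_3)=(u,q_iu,q_iq_ju)$, $i\ne j$. The same is true for $\sigma^*$ and
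$\Nc_n^+$, with the arguments of $g$ transposed.\qed
\end{thm}

\begin{lem}\label{lem:EF}
Let $W$ be admissible, $\vv\in W$, $\xi\in W^*$. For each $n$ there are unique
$F_{\xi,\vv}\in\Nc_n^-$ and $E_{\xi,\vv}\in\Nc_n^+$ with
\begin{align*}
\sigma(F_{\xi,\vv})=\xi\bigl(e(u_1)\cdots e(u_n)\vv\bigr)\,,\qquad
\sigma^*(E_{\xi,\vv})=\xi\bigl(f(z_1)\cdots f(z_n)\vv\bigr)\,.
\end{align*}
\end{lem}

On a product of two admissible modules define degree preserving operators
$\Xi_n,\Theta_n$ by
\begin{align*}
(\xi\otimes1)\,\Xi_n(\vv\otimes\ww)=F_{\xi,\vv}\ww\,,\qquad
(1\otimes\xi)\,\Theta_n(\vv\otimes\ww)=E_{\xi,\ww}\vv\,.
\end{align*}
We regard $\Xi=\sum_{n\ge0}\Xi_n$ and $\Theta=\sum_{n\ge0}\Theta_n$ as formal
series, graded by the principal degree $n$ of the first factor. They are the
canonical tensors of the two pairings between $\Nc^+$ and $\Nc^-$ given by
\eqref{B}.

\begin{lem}\label{lem:inv}
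We have $\Theta=\Xi^{-1}$.
\end{lem}

The proofs of both lemmas are in Appendix \ref{app:R}. We set
\begin{align*}
\Rs=\Theta\, e^H\,,\qquad H=\sum_{r>0}r\kappa_r\,h_{-r}\otimes h_r\,.
\end{align*}
This is the universal $R$ matrix without its grading factor, cf.\
\cite[Section 2.2]{FJMM}, \cite{N2}. We shall verify all the properties of $\Rs$
that we use.

\section{Algebra $\A_{M,N}$.}\label{sec:A}

\subsection{Definition}
Let $\cq=\cq_1=q^{-1}$, $\cq_2=q_2q^{1-M}$, $\cq_3=q_3q^{1+M}$. A check marks
every object attached to these parameters; thus $\beta+\check\beta=M+1$. Let
$\K_{M,N}$ be the quotient of $\E_1[K]\otimes\cE_1[\check K]$ by the relation
$C=s_1^N\check C$.

For $\epsilon\in\frac12\Z/\Z$, algebra $\A^\epsilon_{M,N}$ is generated over
$\K_{M,N}$ by currents $X^\pm_i(z)=\sum_kX^\pm_{i,k}z^{-k}$, where
$i\in\Z+\epsilon+N/2$ for $X^+$ and $i\in\Z+\epsilon$ for $X^-$. We call $\epsilon$
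the type. Types $0$ and $1/2$ are the isomorphic algebras $\A_{M,N}$ and
$\A^-_{M,N}$ of \cite{FJM1}.

It is convenient to label the currents by \emph{points} $p=(x,y)=(z,q^iz)$:
\begin{align*}
X^+(p)=X^+_i(z)\,,\qquad X^-(p)=X^-_{-i}(z)\,.
\end{align*}
For $\br=(r,\check r)\in\Z_{\ge0}^2$ put $|\br|=r+\check r$ and
\begin{gather*}
p_\br=(q^{-r}x,\cq^{-\check r}y)\,,\qquad \bC p=(Cx,\check Cy)\,,\qquad
\bK=K\check K\,,\\
L^\pm_\br(p)=k_r^\pm(q^{-r}x)\,\check k^\pm_{\check r}(\cq^{-\check r}y)\,.
\end{gather*}
For $p'=(x',y')$, let $\delta(p,p')$ be $\delta(x/x')$ if $y/x=y'/x'$, and $0$
otherwise. In this notation the relations of \cite[Section 3.1]{FJM1} are the
following.
\medskip

\noindent(R1)\quad With $X^\pm=X^\pm(x,y)$ and $\varkappa=(s_1^{-1}-s_1)^{-1}$,
we have $KX^\pm K^{-1}=q_2^{\pm\beta/2}X^\pm$ and
\begin{align}
\psi^\pm(u)X^+\psi^\pm(u)^{-1}&=\omega^\pm\bigl(C^{-(1\pm1)/2}x/u\bigr)X^+\,,
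\label{psiX}\\
e(u)X^+-\omega^-(x/u)X^+e(u)&=\varkappa\,\delta(x/u)X^+(qx,y)\,,\label{eX}\\
f(u)X^+-X^+f(u)&=\varkappa\,\delta\bigl(x/(qCu)\bigr)X^+(x/q,y)\psi^+(u)\,,
\label{fX}\\
\psi^\pm(u)^{-1}X^-\psi^\pm(u)&=\omega^\pm\bigl(C^{-(1\mp1)/2}x/u\bigr)X^-\,,\nn\\
X^-f(u)-\omega^+(x/u)f(u)X^-&=\varkappa\,\delta(x/u)X^-(qx,y)\,,\nn\\
X^-e(u)-e(u)X^-&=\varkappa\,\delta\bigl(x/(qCu)\bigr)\psi^-(u)X^-(x/q,y)\,.\nn
\end{align}
The checked relations are imposed as well, with $y$ playing the role of $x$.
\medskip

\noindent(R2)\quad For $n=j-i\ge0$,
\begin{align}
D_n(z,w)X_i^+(z)X_j^+(w)&=D_n(z,w)\rho_n(z/w)X_j^+(w)X_i^+(z)\,,\label{R2}\\
D_n(w,z)X_i^-(z)X_j^-(w)&=D_n(w,z)\rho_n(w/z)X_j^-(w)X_i^-(z)\,,\nn
\end{align}
where the right hand sides are expanded in $z/w$, and
\begin{align*}
D_n(z,w)&=\prod_{r=1}^{n-1}(z-q^rw)\prod_{r=0}^{M-n-1}(z-q_2q^{-r}w)
\prod_{r=0}^{-M-n-1}(z-q_3q^{-r}w)\,,\\
\rho_n(\zeta)&=(-1)^{M+1}(q_2\cq_2)^{-M/2}
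\frac{(\zeta;q)_{-n}\,(q\zeta;q)_{-n}}{(\zeta/q_2;q)_{M-n}\,(\zeta/q_3;q)_{-M-n}}\,.
\end{align*}
Empty products are $1$. This combines the cases listed in \cite{FJM1}: in the
notation used there, $D_n=\gamma_{i,j}$ and
$\rho_n(z/w)=(-1)^{n+1}\gamma_{j,i}(w,z)/\gamma_{i,j}(z,w)$. We use the formula for
$\rho_n$ for all $n\in\Z$. One has $\rho_n(0)\rho_n(\infty)=1$, and comparison of
zeros and poles gives
\begin{align}\label{rho}
\rho_n(\zeta)\rho_{-n}(1/\zeta)=1\,,\qquad
\rho_n(1/\zeta)\big|_{q_i\to q_i^{-1}}=\rho_n(\zeta)\,.
\end{align}
Moreover $\rho_0(1)=-1$.
\medskip

\noindent(R3)\quad The currents $X^\pm$ are odd if $M$ is even, and even if $M$ is
odd. Brackets and tensor products are understood accordingly. Then
\begin{align*}
[X^+(p),X^-(p')]=\sum_\br\delta(p,\bC p'_\br)L^+_\br(p')
-(-1)^N\sum_\br\delta(p',\bC p_\br)L^-_\br(p)\,.
\end{align*}
For $[X_i^+(z),X_j^-(w)]$, the first sum runs over $|\br|=i+j+N/2$ and the second
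over $|\br|=-i-j+N/2$.

\subsection{Remarks about $\A_{M,N}$}\label{sec:remarks}
The element $X^\pm_{i,k}$ has degree $k$ and weight $\pm1$, and $\K_{M,N}$ has
weight $0$. We call a module \emph{admissible} if it is graded by degree and
weight, has a scalar $C$, and is a countable direct sum $\bigoplus W_\alpha$ of
admissible $\K_{M,N}$ modules of fixed weights, such that the currents $X^\pm$
connect each $W_\alpha$, in either direction, with finitely many others. The
admissible modules of \cite{FJM1} with scalar $C$ are the case where $\alpha$ is
the weight. For even $M$ the parity is the weight modulo $2$.

The relations show that the principal grading extends to an automorphism
\begin{gather*}
(e,\check e)\mapsto t\,(e,\check e)\,,\qquad
(f,\check f)\mapsto t^{-1}(f,\check f)\,,\\
X_i^\pm\mapsto t^{-i}X_i^\pm\,,\qquad K\mapsto t^{N/2}K\,,
\end{gather*}
fixing the other generators. Let $W^t$ be the pullback of $W$ by it. We write
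$\hat\otimes$ for the homogeneous completion, which consists of series where the
degree of the second factor tends to $+\infty$. We write $\tilde\otimes$ for the
space of series of such elements in which the principal degree of the first factor
tends to $+\infty$. Because of the fused currents in (R3), algebra $\A_{M,N}$ is
defined only through its admissible modules. Accordingly, an identity in
$\tilde\otimes$ means an identity on $W_1^t\otimes W_2$ over $\C((t^{1/2}))$, for
all admissible $W_1,W_2$.

We shall use the following \emph{mirror symmetry}. Reverse all products and the
order of the tensor factors. Invert $q_i,C,K$ and their checked counterparts. Make
the substitutions
\begin{gather*}
e(z)\leftrightarrow-f(1/z)\,,\qquad \psi^\pm(z)\to\psi^\mp(1/z)\,,\\
X^\pm(x,y)\to X^\mp(1/x,1/y)\,,
\end{gather*}
and likewise in $\cE_1$. This preserves the relations of $\K_{M,N}$, its coproduct,
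(R1), and by \eqref{rho} also (R2). It sends $k_r^\pm(z)$ to $k_r^\mp(1/z)$ and $H$
to $-H$, and it exchanges $\Xi$ with $\Theta$. On modules it is the passage to
duals. Hence any statement deduced from these relations implies its mirror image.

Finally, exchanging $q_2$ with $q_3$ identifies $\A^\epsilon_{M,N}$ with
$\A^\epsilon_{-M,N}$.

\subsection{The coproduct}

\begin{prop}\label{prop:conj}
On the product of two admissible modules,
\begin{align}
\Rs^{-1}\Delta^\op e(z)\,\Rs&=e(z/C_2)\otimes1+\psi^-(z/C_2)\otimes e(z)\,,
\label{Re}\\
\Rs^{-1}\Delta^\op f(z)\,\Rs&=f(z)\otimes\psi^+(z/C_1)+1\otimes f(z/C_1)\,,
\label{Rf}\\
\Rs^{-1}\bigl(1\otimes X^+(x,y)\bigr)\Rs
&=\sum_{r\ge0}Kk_r^-(q^{-r}x/C_2)\otimes X^+(q^{-r}x,y)\,,\label{RX+}\\
\Rs^{-1}\bigl(X^-(x,y)\otimes1\bigr)\Rs
&=\sum_{r\ge0}X^-(q^{-r}x,y)\otimes K^{-1}k_r^+(q^{-r}x/C_1)\,.\label{RX-}
\end{align}
Moreover $\Rs$ commutes with $K$ and with $\cE_1[\check K]$ in each factor. The
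checked statements hold for $\check\Rs$.
\end{prop}

The proof is in Appendix \ref{app:R}. The full $R$ matrix is
$\Rc=\Rs\check\Rs\Rc_0$. As usual, the grading factor $\Rc_0$ is not an element of
the algebra, and only the substitution $a\mapsto\Rc_0^{-1}a\Rc_0$ has a meaning.
It rescales the arguments of the currents of $\E_1,\cE_1$ by $C_2,\check C_2$ in
the first factor and by $C_1,\check C_1$ in the second, and it sends
\begin{align*}
X^\pm(p)\otimes1\mapsto X^\pm(\bC_2p)\otimes\bK^{\mp1}\,,\qquad
1\otimes X^\pm(p)\mapsto\bK^{\mp1}\otimes X^\pm(\bC_1p)\,.
\end{align*}
Proposition \ref{prop:conj} therefore gives
\begin{align}
Y^+(p)&:=\Rc^{-1}\bigl(1\otimes X^+(p)\bigr)\Rc
=\sum_\br L^-_\br(p)\otimes X^+(\bC_1p_\br)\,,\label{Y+}\\
Y^-(p)&:=\Rc^{-1}\bigl(X^-(p)\otimes1\bigr)\Rc
=\sum_\br X^-(\bC_2p_\br)\otimes L^+_\br(p)\,.\label{Y-}
\end{align}
On $W_1^t\otimes W_2$ the $\br$-th terms carry $t^{|\br|}$ times a fixed power of
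$t$, so both sums make sense.

Our main result is the following.

\begin{thm}\label{thm:main}
For all $M,N_1,N_2\in\Z$ and both types $\epsilon$, the standard coproduct
\eqref{copro} of $\K_{M,N_1+N_2}$ and the formulas
\begin{align}
\Delta X^+(p)&=X^+(p)\otimes1+(-1)^{N_1}Y^+(p)\,,\label{DX}\\
\Delta X^-(p)&=Y^-(p)+1\otimes X^-(p)\nn
\end{align}
define a homomorphism
\begin{align*}
\Delta_{N_1,N_2}:\ \A^\epsilon_{M,N_1+N_2}\longrightarrow
\A^{\epsilon+N_2/2}_{M,N_1}\,\tilde\otimes\,\A^\epsilon_{M,N_2}\,.
\end{align*}
These homomorphisms are coassociative:
\begin{align*}
(\Delta_{N_1,N_2}\otimes1)\Delta_{N_1+N_2,N_3}
=(1\otimes\Delta_{N_2,N_3})\Delta_{N_1,N_2+N_3}\,.
\end{align*}
\end{thm}

We prove Theorem \ref{thm:main} in Appendix \ref{app:proof}. The type of the first
factor is dictated by the labels in \eqref{DX}, and the sign by (R3). Both features
already occur in \cite[Theorem 4.5]{FJM1}.

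\section{Representations.}\label{sec:rep}

\subsection{Tensor products}
We now give $t$ a numerical value. By an exponential polynomial we mean a finite
sum of functions $P(l)\mu^l$, with polynomials $P$ and exponents $\mu\in\C^\times$.

\begin{lem}\label{lem:exp}
In an admissible module, each matrix element of $X^\pm_{\pm l,k}$ is an exponential
polynomial in $l$ for $l\gg0$.
\end{lem}

\begin{proof}
The constant term of \eqref{fX} in $u$ gives
\begin{align}\label{rec}
X^+_{l+1}(z/q)=\varkappa^{-1}[f_0,X_l^+(z)]\,\psi^+\bigl(z/(qC)\bigr)^{-1}\,.
\end{align}
Let $U$ be the sum of the components of degree $\ge d$ in some $W_\alpha$, and let
$U'$ be one component of some $W_{\alpha'}$. Both are finite-dimensional and stable
under $f_0$, and $U$ is stable under $\psi^+$. The block of $X_l^+(z)$ in
$\mathrm{Hom}(U,U')$ is determined by its value $A_l$ at $z=1$, because powers of
$z$ record degrees. By \eqref{rec}, $A_{l+1}=\mathsf TA_l$ for a linear operator
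$\mathsf T$ independent of $l$. This proves the claim for $X^+$. The claim for
$X^-$ is its mirror image.
\end{proof}

Let $\Lambda^\pm(W)$ be the set of all exponents occurring in Lemma \ref{lem:exp},
multiplied by $q^\Z$. It is at most countable. Call a pair $(W_1,W_2)$
\emph{non-resonant} if $1\notin\Lambda^-(W_1)\Lambda^+(W_2)$. Since
$\Lambda^-(W^t)=t\Lambda^-(W)$, the pair $(W_1^t,W_2)$ is non-resonant for all
$t\in\C^\times$ outside a countable set.

\begin{thm}\label{thm:rat}
Let $W_1,W_2$ be admissible modules over the two factors in Theorem
\ref{thm:main}.
\begin{enumerate}
\item The matrix elements of $\Delta X^\pm_{i,k}$ on $W_1^t\otimes W_2$ are
rational in $t^{1/2}$. Their poles in $\C^\times$ satisfy
$t^{-1}\in\Lambda^-(W_1)\Lambda^+(W_2)$.
\item If $(W_1,W_2)$ is non-resonant, their values at $t^{1/2}=1$ make
$W_1\otimes W_2$ an admissible $\A^\epsilon_{M,N_1+N_2}$ module, and
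$\Lambda^\pm(W_1\otimes W_2)\subset\Lambda^\pm(W_1)\cup\Lambda^\pm(W_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider the terms with $|\br|=n$ in $Y_i^+(z)$, and put $l=i+n-N_1/2$. For
$n>N_1$, only the second sum of (R3) contributes to $[X_i^+(z),X^-_{-l}(w)]$ on
$W_1$, and it runs over $|\br|=n$. Hence
\begin{align*}
\sum_{|\br|=n}L_\br^-(p)\otimes X^+(\bC_1p_\br)
=-(-1)^{N_1}\sum_m\,[X_i^+(z),X^-_{-l,-m}]\otimes X^+_{l,m}\,.
\end{align*}
Take a matrix element between homogeneous vectors. Then $m$ is fixed, and the
intermediate vectors in the bracket range over a finite-dimensional space
independent of $l$. By Lemma \ref{lem:exp}, for $n\gg0$ the result is an
exponential polynomial in $n$ with exponents in $\Lambda^-(W_1)\Lambda^+(W_2)$. Its
generating series in $t$ is therefore rational, with poles as stated. For
$Y^-_j(w)$ the same argument applies. For $n>N_2$ and $l=n-j-N_2/2$, the terms with
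$|\br|=n$ add up to $\sum_mX^-_{-l,-m}\otimes[X^+_{l,m},X_j^-(w)]$.

(2) By admissibility, a matrix element of a Fourier component of any relation is a
finite sum of products of matrix elements of generators and of the currents
$\Delta L^\pm_\br$. The latter are Laurent polynomials in $t^{1/2}$. So the
relations survive the specialization. The summands
$W_{1,\alpha}\otimes W_{2,\alpha'}$ show that the module is admissible.

Fix a matrix element of \eqref{Y+} and view it as a function of $i$. The currents
$k_r^-$ and $\check k^-_{\check r}$ commute, and their modes of large degree kill a
given vector. So the first factor is a Laurent polynomial in $q^i$ whose powers lie
in a finite set independent of $\br$. The second factor is a fixed matrix element
of $X^+_{i+|\br|-N_1/2}$, up to a constant. Thus for large $i$ all terms satisfy one
and the same linear recurrence, with characteristic roots in $\Lambda^+(W_2)$. So
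does their sum, and so does its value at $t^{1/2}=1$. The term $X^+\otimes1$
contributes $\Lambda^+(W_1)$. The case of $\Lambda^-$ is the mirror image.
\end{proof}

\subsection{Products of Fock representations}
For the rest of this section let $|q|<1$. Let $\F_c(v)$ be the Fock module of
$\E_1[K]$ of color $c$. We use the following modules from
\cite[Lemma 4.4, Theorem 4.2]{FJM1}.

The spaces $\F_1(v)$ and $\check\F_1(\check v)$ are $\A_{M,1}$ modules on which
$X^\pm$ act by zero. Next let $v=q^\lambda$ and $\check v=\cq^{\check\lambda}$,
with $\lambda+\check\lambda\in\Z+(M+1)/2$. Then
\begin{align*}
\Fb_{2;2}(v;\check v)=\bigoplus_{m\in\Z}
\F_2(q_3^{-m}v)\boxtimes\check\F_2(\cq_3^{-m}\check v)
\end{align*}
is an $\A_{M,M-1}$ module. The current $X^\pm(x,y)$ maps the $m$-th summand to the
$(m\pm1)$-th. It is a non-zero constant times
\begin{align}\label{zero}
x^{\pm(\lambda+m\beta)+\beta/2}\,y^{\pm(\check\lambda+m\check\beta)+\check\beta/2}
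\end{align}
times a normally ordered exponential of oscillators, which involves only integer
powers of $x,y$. Exchanging $q_2$ with $q_3$ gives the $\A_{M,-M-1}$ module
$\Fb_{3;3}(v;\check v)$.

The substitution $y\mapsto s_1y$, together with the same shift in $\cE_1$, changes
the type. On all these spaces it is implemented by a diagonal operator. Hence the
same formulas define modules of both types.

\begin{thm}\label{thm:fock}
Let $M$ be arbitrary. Take, in any order, $a$ modules $\F_1$, $d$ modules
$\check\F_1$, $b$ modules $\Fb_{2;2}$ and $c$ modules $\Fb_{3;3}$. Suppose that the
parameters of any two of the last $b+c$ modules satisfy
$\check v/\check v'\notin s_1^\Z s_2^\Z$. Then the action of $\K_{M,N}$ on their
tensor product extends to an admissible action of $\A^\epsilon_{M,N}$, for either
type, where
\begin{align*}
N=a+d-b-c+(b-c)M\,.
\end{align*}
\end{thm}

\begin{proof}
The sets $\Lambda^\pm$ are empty for the modules of color $1$. In $X^\pm_{\pm l}(z)$
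we have $y=q^lz$. So \eqref{zero} shows that
$\Lambda^\pm\subset\check v^{\mp1}s_1^\Z s_2^\Z$ for $\Fb_{2;2}$, and likewise for
$\Fb_{3;3}$. Add the factors one at a time. By the inclusion in Theorem
\ref{thm:rat} (2), each step involves a non-resonant pair.
\end{proof}

\begin{cor}
Every $\A_{M,N}$ has an admissible module on which both $X^+$ and $X^-$ are
non-zero.
\end{cor}

\begin{proof}
Choose $d=0$, $b=c\ge1$ and $a=N+2b\ge0$. Put $\Fb_{2;2}$ first and $\Fb_{3;3}$
last. The components $X^+\otimes1$ and $1\otimes X^-$ are then non-zero.
\end{proof}

\subsection{Resonant pairs}
The poles in Theorem \ref{thm:rat} cannot be avoided by a different choice of
formulas.

\begin{thm}\label{thm:no}
Let $M\in\Z$ and $N_1,N_2\ge|M|-1$. There are admissible modules $W_1,W_2$ with
shift parameters $N_1,N_2$ and degrees bounded above, such that the standard action
of $\K_{M,N_1+N_2}$ on $W_1\otimes W_2$ has no extension to
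$\A^\epsilon_{M,N_1+N_2}$ compatible with degree and weight.

Consequently, for any choice of types, no homomorphism
$\A_{M,N_1+N_2}\to\A_{M,N_1}\hat\otimes\A_{M,N_2}$ preserving degree and weight
restricts to the standard coproduct.
\end{thm}

\begin{proof}
We may assume $M\ge0$. Fix $W=\Fb_{2;2}(v;\check v)$, and let $d_m$ be the degree of
the top vector of its $m$-th summand. By \eqref{zero},
$d_{m+1}-d_m=-\lambda-\check\lambda-(M+1)(m+1/2)$, so $d_m$ is strictly concave and
bounded above. Put $k=d_0-d_{-1}$ and
\begin{align*}
W_a=\F_1(u)^{\otimes(N_a-M+1)}\otimes W\,,\qquad a=1,2\,,
\end{align*}
where $u$ will be chosen below. Suppose that an extension exists.

Let $V$ be $W$ or $W_1\otimes W_2$. Let $\Omega\in V$ be the product of top vectors
with $m=0$ in each copy of $W$. Let $U$ be spanned by the products of top vectors
in which one copy of $W$ has $m=-1$ and the other, if present, has $m=0$. Strict
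concavity and the two gradings force
\begin{align*}
X^+_{i,k}\Omega=0\,,\qquad X^-_{j,-k}\Omega\in U\,,\qquad
X^+_{i,k}U\subset\C\Omega\,.
\end{align*}
On $U$ we have $\psi^+(z)=1$. On a product of top vectors, $f_0$ acts by the sum of
its eigenvalues in the factors. Since the two copies of $W$ are identical, $f_0$ is
a scalar on $U$. Fix $j$ and write $[X^+_{i,k},X^-_{j,-k}]\Omega=\gamma_i\Omega$.
By \eqref{rec}, $\gamma_i$ is a geometric progression. For $V=W$ all its terms are
non-zero, by \eqref{zero}.

Let $b_\br$ be the coefficient of $\Omega$ in $L_\br^+(p)\Omega$. It does not depend
on $p$, since the positive modes of the commuting currents $k_r^+$,
$\check k^+_{\check r}$ kill $\Omega$. Set
\begin{align*}
G_V(\tau)=\sum_\br q^{-kr}b_\br\,\tau^{|\br|}\,.
\end{align*}
Let $N$ be the shift parameter of $V$. By (R3), for large $i$ the coefficient of
$\tau^{i+j+N/2}$ in $G_V$ is $C^{-k}\gamma_i$. Hence $G_V$ is rational and has at
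most a simple pole. The function $G_W$ does have a pole, say at $\tau_0$.

On the other hand, \eqref{Dk} shows that $G$ is multiplicative on tensor products.
On $\F_1(u)$ we have $K=u^{1/2}$, $k_1^+(z)=-k_0^-(s_1z)$ and $k_r^+=0$ for $r\ge2$,
see \cite[Lemma 2.3]{FJM1}. Therefore
\begin{align*}
G_{W_1\otimes W_2}(\tau)=
\bigl(u^{1/2}-q^{-k}u^{-1/2}\tau\bigr)^{N_1+N_2-2M+2}\,G_W(\tau)^2\,.
\end{align*}
For $u\ne q^{-k}\tau_0$ this has a double pole, a contradiction.

The modules $W_1,W_2$ exist in both types. Their degrees are bounded above, so the
homogeneous completion acts on $W_1\otimes W_2$. The last assertion follows.
\end{proof}

This is consistent with \cite[Theorem 4.8]{FJM1}, whose formulas are divided by a
theta function vanishing when the two spectral parameters coincide.

\appendix

\section{The $R$ matrix}\label{app:R}

Define a pairing between $\Nc_n^+$ and $\Nc_n^-$ by
$\langle e(u_1)\cdots e(u_n),F\rangle=\sigma(F)$. By \eqref{B},
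\begin{align}\label{rev}
\langle E,\bar f(z_1)\cdots\bar f(z_n)\rangle=\kappa_1^n\,\sigma^*(E)
\quad\text{expanded in } |z_n|\gg\dots\gg|z_1|\,.
\end{align}
So the pairing is well defined and non-degenerate, by Theorem \ref{thm:shuffle}.

\subsection{Proof of Lemma \ref{lem:EF}}
By mirror symmetry it suffices to check the wheel conditions for the numerator in
\eqref{corr}. Taking modes of the remaining currents, we reduce to $n=3$. This fact
is well known; we follow the idea of \cite{NSS}.

For $\{i,j,k\}=\{1,2,3\}$ put $a=q_iu_2/u_1$, $b=q_ju_3/u_2$, $c=q_ku_1/u_3$, so
that $abc=1$. Every Laurent monomial in $a,b$ occurs exactly once in the geometric
series on the right of
\begin{align*}
\delta(a)\delta(b)=\frac1{(1-a)(1-b)}+\frac c{(1-b)(1-c)}+\frac{ca}{(1-c)(1-a)}\,.
\end{align*}
The three denominators divide those of $e(u_1)e(u_2)e(u_3)$, $e(u_2)e(u_3)e(u_1)$
and $e(u_3)e(u_1)e(u_2)$, respectively, and the expansions agree. Hence some
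combination $A$ of these three products, with Laurent polynomial coefficients,
takes the value
\begin{align*}
(u_1-u_2)(u_1-u_3)(u_2-u_3)\,P(u_1,u_2,u_3)\,\delta(a)\delta(b)
\end{align*}
on any functional of the form \eqref{corr}. Thus $A$ is orthogonal to $\Nc_3^-$, and
so $A=0$. Now $\xi(A\vv)=0$ is the wheel condition.\qed

\subsection{Proof of Lemma \ref{lem:inv}}
For $I\subset\{1,\dots,n\}$ with complement $J$, let $\bar f_I$ be the product of
$\bar f(z_i)$, $i\in I$, in increasing order. Let $\eta_I$ be the product of
$\eta(z_i,z_j)$ over $i\in I$, $j\in J$ with $j<i$, expanded in $z_j/z_i$. Set
\begin{align*}
\Delta_a\bigl(\bar f(z_1)\cdots\bar f(z_n)\bigr)
=\sum_{|I|=a}\eta_I\,\bar f_I\otimes\bar f_J\,.
\end{align*}
By \eqref{B}, $(\sigma\otimes\sigma)\Delta_aF$ is $\sigma(F)$ with its variables
divided into the first $a$ and the last $n-a$. As $\sigma$ is injective,
$\Delta_a:\Nc_n^-\to\Nc_a^-\hat\otimes\Nc^-_{n-a}$ is well defined, and
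\begin{align}\label{split}
\Delta_aF_{\xi,\vv}=\sum_sF_{\xi,\vv_s}\otimes F_{\xi_s,\vv}\,,
\end{align}
where $\{\vv_s\}$ and $\{\xi_s\}$ are dual homogeneous bases.

Fix $\ww\in W_2$ and $\xi'\in W_2^*$. For $\Delta_aF=\sum F'\otimes F''$ put
$\Phi_a(F)=\sum\langle E_{\xi',F''\ww},F'\rangle$. The sum is finite by
admissibility. Since $\xi(E\vv)=\langle E,F_{\xi,\vv}\rangle$, formula
\eqref{split} gives
\begin{align*}
(\xi\otimes\xi')\,\Theta_a\Xi_{n-a}(\vv\otimes\ww)=\Phi_a(F_{\xi,\vv})\,.
\end{align*}
It remains to show that $\sum_{a=0}^n\Phi_a$ vanishes on
$\bar f(z_1)\cdots\bar f(z_n)$ for $n>0$. As rational functions,
$\eta_I\bar f_I\bar f_J=\bar f(z_1)\cdots\bar f(z_n)$. So by \eqref{rev}, the term
with a given $I$ is $(-1)^{|I|}$ times an expansion of
$\xi'(\bar f(z_1)\cdots\bar f(z_n)\ww)$. In its region of expansion the variables,
from largest to smallest, are those of $I$ in decreasing order of indices, followed
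by those of $J$ in increasing order. This region does not change when the index $1$
is moved between $I$ and $J$. Hence the terms cancel in pairs.\qed

\subsection{Proof of Proposition \ref{prop:conj}}
If an operator $a$ on $W_1$ commutes with $\E_1$, then
$F_{\xi a,\vv}=F_{\xi,a\vv}$. This gives the commutativity statement. By Lemma
\ref{lem:inv}, the mirror symmetry exchanges $\Rs$ and $\Rs^{-1}=e^{-H}\Xi$. So it
is enough to prove \eqref{Rf} and \eqref{RX+}.

Compute $[\bar f(z),e(u_1)\cdots e(u_n)]$ by \eqref{ef}. Move $\psi^+$ to the right
and $\psi^-$ to the left by \eqref{psie}. Writing $e_{\hat a}$ for the product with
$e(u_a)$ omitted, we get
\begin{align*}
\sum_a\delta(Cz/u_a)\prod_{b>a}\eta(u_a,u_b)\,e_{\hat a}\,\psi^+(z)
-\sum_a\delta(Cu_a/z)\prod_{b<a}\eta(u_b,u_a)\,\psi^-(z/C)\,e_{\hat a}\,.
\end{align*}
Single out $a=\pi^{-1}(n)$, respectively $a=\pi^{-1}(1)$, in \eqref{B}. We see that
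the matrix elements of the two sums are the symbols of
$F_{\xi,\psi^+(z)\vv}\,\bar f(Cz)$ and $\bar f(z/C)F_{\xi\psi^-(z/C),\vv}$. This
means that
\begin{align}\label{Xif}
\Xi\,\Delta^\op f(z)=
\bigl(f(z)\otimes1+\psi^-(z/C_1)\otimes f(z/C_1)\bigr)\,\Xi\,.
\end{align}

Next put $x_r=q^{-r}x/C_2$ and $\Psi_r=\prod_{a=0}^{r-1}\psi^+(q^ax_r)$. On $W_2$,
move $X^+(x,y)$ to the left through $\bar f(z_1)\cdots\bar f(z_n)$ by \eqref{fX},
and then move each resulting $\psi^+$ to the left by \eqref{psif}. We obtain
\begin{align*}
\bar f(z_1)\cdots\bar f(z_n)X^+(x,y)=
\sum_{I=\{i_1<\dots<i_r\}}c_1^r\prod_{a=1}^r\delta(q^{a-1}x_r/z_{i_a})\,
\eta_I\,X^+(q^{-r}x,y)\Psi_r\bar f_J\,.
\end{align*}
The product of delta functions is the value of $\sigma(\bar f_I)$ at
$u_a=q^{a-1}x_r$. Indeed, $\eta(u_a,u_b)$ is finite there for $a<b$,
$\eta(u,qu)=0$, and every $\pi\ne1$ in \eqref{B} has an adjacent inversion. The same
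evaluation turns $c_1^r\sigma(F_{\xi,\vv_s})$ into $\xi(e^{(r)}(x_r)\vv_s)$. Apply
the identity to $F_{\xi,\vv}$ and use \eqref{split}. The result is
\begin{align}\label{XiX}
\Xi\,\bigl(1\otimes X^+(x,y)\bigr)=
\sum_{r\ge0}\bigl(e^{(r)}(x_r)\otimes X^+(q^{-r}x,y)\Psi_r\bigr)\,\Xi\,.
\end{align}

Relation \eqref{psiX} gives $[h_r,X^+]=(x/C)^rX^+/(r(1-q^r))$ for $r>0$. Together
with \eqref{he} and \eqref{hf}, this shows that $a\mapsto e^{-H}ae^H$ acts by
\begin{align*}
e(z)\otimes1&\mapsto e(z)\otimes\psi^+(z)^{-1}\,,&
f(z)\otimes1&\mapsto f(z)\otimes\psi^+(z/C_1)\,,\\
1\otimes f(z)&\mapsto\psi^-(z)^{-1}\otimes f(z)\,,&
1\otimes X^+(x,y)&\mapsto Kk_0^-(x/C_2)\otimes X^+(x,y)\,.
\end{align*}
It fixes $\psi^-\otimes1$ and $1\otimes\psi^+$. In particular it sends
$e^{(r)}(x_r)\otimes\Psi_r$ to $e^{(r)}(x_r)\otimes1$. Thus \eqref{Xif} and
\eqref{XiX} yield \eqref{Rf} and \eqref{RX+}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

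We work on $W_1^t\otimes W_2$, omitting $t$ from the notation. A series is called
rational if the coefficient of each power of $t$ in each matrix element is the
expansion of a rational function. Poles are understood coefficientwise as well.

\subsection{Consequences of conjugation}\label{sec:pure}
Let $\tilde W_1$ and $\tilde W_2$ be the pullbacks of the two factors by the shifts
of arguments $\bC_2$ and $\bC_1$, respectively. They are again admissible modules,
possibly of the other type. Consider conjugation by the operator $\Rs\check\Rs$ of
$\tilde W_1\otimes\tilde W_2$. By Proposition \ref{prop:conj}, it takes the
$\Delta^\op$ action on $\tilde W_1\otimes\tilde W_2$ to the $\Delta$ action on
$W_1\otimes W_2$; for $\psi^\pm$ this follows from \eqref{ef}. It also takes
\begin{align}\label{tildeX}
\bK^{-1}\otimes X^+(\bC_1p)\ \text{ to }\ Y^+(p)\,,\qquad
X^-(\bC_2p)\otimes\bK\ \text{ to }\ Y^-(p)\,.
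\end{align}

Substituting \eqref{copro} into (R1), one sees that $X^+\otimes1$ and
$1\otimes X^-$ satisfy (R1) with respect to $\Delta$. For \eqref{eX}, the term
$\psi^-\otimes e$ drops out by \eqref{psiX}. For \eqref{fX}, the term
$f\otimes\psi^+$ produces $\Delta\psi^+$. Equivalently, $1\otimes X^+$ and
$X^-\otimes1$ satisfy (R1) with respect to $\Delta^\op$. Hence $Y^\pm$ satisfy (R1)
with respect to $\Delta$, and so do the currents \eqref{DX}.

In the same way \eqref{tildeX} shows that $Y^\pm$ satisfy (R2). Since $\bK$ rescales
$X^+$ and $X^-$ by mutually inverse constants, it also gives
\begin{align}\label{YY}
[Y^+(p),Y^-(p')]=0\,.
\end{align}

\subsection{Mixed terms in (R2)}
By mirror symmetry we treat only $X^+$. Write $X=X^+\otimes1$, $Y=Y^+$ and
\begin{align*}
p=(x,y)=(z,q^iz)\,,\qquad p'=(x',y')=(w,q^jw)\,,\qquad n=j-i\,.
\end{align*}
Put $\rho(p,p')=\rho_n(z/w)$ and
\begin{align*}
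S(p,p')=Y(p)X(p')\,,\qquad T(p,p')=Y(p)X(p')+X(p)Y(p')\,.
\end{align*}
Both $X$ and $Y$ satisfy \eqref{R2}. It remains to show, for $n\ge0$, that
\begin{align}\label{mixed}
D_n(z,w)T(p,p')=D_n(z,w)\rho(p,p')T(p',p)\,.
\end{align}

\begin{lem}\label{lem:S}
The series $S(p,p')$ is rational. It has poles only where $x/x'=q^a$ or
$y/y'=\cq^{\,a}$ for some $a\ge1$. The series $X(p')Y(p)$ is the expansion in $z/w$
of $\rho(p,p')^{-1}S(p,p')$.
\end{lem}

\begin{proof}
By \eqref{eX},
\begin{align*}
(u-x')e(u)X^+(p')=(u-x')\,\omega^-(x'/u)X^+(p')e(u)\,,
\end{align*}
and similarly for $\check e$. Consider a matrix element of
\begin{align*}
e(u_1)\cdots e(u_r)\,\check e(\check u_1)\cdots\check e(\check u_{\check r})\,
X^+(p')
\end{align*}
multiplied by
$\prod_{a<b}g(u_a,u_b)\prod_{a<b}\check g(\check u_a,\check u_b)
\prod_a(u_a-x')\prod_a(\check u_a-y')$. Any of the currents can now be moved to the
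right, so the powers of each variable are bounded below. The product is
homogeneous, hence a Laurent polynomial. Specialize $u_a=q^{a-1-r}x$ and
$\check u_a=\cq^{\,a-1-\check r}y$. The factors $k_0^-,\check k_0^-$ standing on the
left create no poles. So $L_\br^-(p)X^+(p')$ is rational, with poles as stated.

By (R1), $k_0^-(x)X^+(p')=\phi(x/x')X^+(p')k_0^-(x)$, where
\begin{align*}
\phi(\zeta)=q_2^{-\beta/2}\exp\sum_{m>0}
\frac{q_2^{-m}+q_3^{-m}-1-q^m}{1-q^m}\,\frac{\zeta^m}m\,,\qquad
\phi(q\zeta)=\omega^-(1/\zeta)\phi(\zeta)\,.
\end{align*}
Hence the exchange of $k_r^-(q^{-r}x)$ with $X^+(p')$ produces the factor
\begin{align*}
\phi(q^{-r}x/x')\prod_{a=1}^r\omega^-(q^ax'/x)=\phi(x/x')\,,
\end{align*}
which does not depend on $r$. The checked current produces $\check\phi(y/y')$. We
have $q/\cq_2=q^M/q_2$, $q/\cq_3=q^{-M}/q_3$ and
$q_2^{-\beta/2}\cq_2^{-\check\beta/2}=(q_2\cq_2)^{-M/2}$. Adding the exponents, we
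find
\begin{align*}
\phi(\zeta)\,\check\phi(q^{-n}\zeta)=(-1)^{M+1}\rho_n(\zeta)\,.
\end{align*}
The sign $(-1)^{M+1}$ is compensated by the exchange of $1\otimes X^+$ with
$X^+\otimes1$. Summing over $\br$ proves the lemma.
\end{proof}

By Lemma \ref{lem:S} and \eqref{rho}, as rational functions,
\begin{align}\label{T}
T(p,p')=S(p,p')+\rho(p,p')S(p',p)=\rho(p,p')T(p',p)\,.
\end{align}
So \eqref{mixed} follows once $D_nT(p,p')$ is shown to have no poles with
$z/w\in\C^\times$: both sides are then expansions of the same Laurent polynomial.
Outside $z/w\in q^\Z$, the only poles in \eqref{T} are those of $\rho_n$. They are
simple, and they are cancelled by the last two products in $D_n$.

A point with $z/w\in q^\Z$ has the form $x/x'=q^a$, $y/y'=\cq^{\,b}$, where
$a+b=n$. For $a,b\in\Z$, let $\nu(a,b)$ be the supremum of the orders of pole of
$T(p,p')$ at this point. The supremum is over all matrix elements, all powers of
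$t$, and all $i,j$ with $j-i=a+b$. A zero counts as a pole of negative order.

\begin{lem}\label{lem:nu}
We have $\nu(a,b)\le1$ for all $a,b$, and $\nu(a,b)\le0$ unless $a,b\ge1$.
\end{lem}

\begin{proof}
At $p=p'$ the function $S$ is regular and $\rho=-1$. So \eqref{T} gives
$\nu(0,0)\le-1$.

Both $X$ and $Y$ satisfy \eqref{eX} with respect to $\Delta$. Applying it twice, we
see that the coefficient of $u^{-k}$ in
\begin{align*}
\Delta e(u)\,T(p,p')-\omega^-(x/u)\,\omega^-(x'/u)\,T(p,p')\,\Delta e(u)
\end{align*}
equals $\varkappa A_k$, where
\begin{align*}
A_k=x^k\,T\bigl((qx,y),p'\bigr)+x'^k\omega(x/x')\,T\bigl(p,(qx',y')\bigr)\,.
\end{align*}
By admissibility, each matrix element of $A_k$ is thus a finite combination of
matrix elements of $T(p,p')$, with coefficients in $\C[t,z^{\pm1},w^{\pm1}]$. So
its order of pole at the point $(a,b)$ is at most $\nu(a,b)$. Now
\begin{align*}
(x-x')\,T\bigl((qx,y),p'\bigr)&=A_1-x'A_0\,,\\
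(x'-x)\,\omega(x/x')\,T\bigl(p,(qx',y')\bigr)&=A_1-xA_0\,.
\end{align*}
The function $(1-\zeta)\omega(\zeta)$ is finite and non-zero at $\zeta=q^a$ for
$a\le0$. Therefore
\begin{align*}
\nu(a+1,b)\le\nu(a,b)+\delta_{a,0}\quad(a\ge0)\,,\qquad
\nu(a-1,b)\le\nu(a,b)\quad(a\le0)\,.
\end{align*}
Using $\check e$, we get the same inequalities in $b$. Starting from $(0,0)$, the
bound increases by one if $a\ge1$ and by one if $b\ge1$. The lemma follows.
\end{proof}

Thus the poles of $T(p,p')$ with $z/w\in q^\Z$ are simple and lie at $z=q^aw$,
$1\le a\le n-1$. They are cancelled by the first product in $D_n$. This proves
\eqref{mixed}, and hence (R2).

\subsection{Relation (R3) and coassociativity}
In terms of points, \eqref{Dk} reads
\begin{align}
\Delta L^-_\br(p)&=\sum_{\br_1+\br_2=\br}
L^-_{\br_1}(p)\otimes L^-_{\br_2}(\bC_1p_{\br_1})\,,\label{DL}\\
\Delta L^+_\br(p)&=\sum_{\br_1+\br_2=\br}
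L^+_{\br_1}(\bC_2p_{\br_2})\otimes L^+_{\br_2}(p)\,.\nn
\end{align}
Put $\bC=\bC_1\bC_2$ and
\begin{align*}
Z=\sum_{\br,\bs}\delta(\bC_1p_\br,\bC_2p'_\bs)\,L^-_\br(p)\otimes L^+_\bs(p')\,.
\end{align*}
Each power of $t$ occurs in finitely many terms of $Z$. Using \eqref{Y+},
\eqref{Y-}, relation (R3) in each factor, and \eqref{DL}, we obtain
\begin{align*}
[X^+(p)\otimes1,Y^-(p')]&=\sum_\br\delta(p,\bC p'_\br)\Delta L_\br^+(p')
-(-1)^{N_1}Z\,,\\
[Y^+(p),1\otimes X^-(p')]&=Z-(-1)^{N_2}\sum_\br\delta(p',\bC p_\br)
\Delta L_\br^-(p)\,.
\end{align*}
The other two brackets in $[\Delta X^+(p),\Delta X^-(p')]$ vanish, one trivially and
one by \eqref{YY}. Multiply the second line by $(-1)^{N_1}$ and add it to the first.
Then $Z$ cancels, and we get (R3) with shift parameter $N_1+N_2$.

Finally, by \eqref{DL}, both iterated coproducts of $X^+(p)$ equal
\begin{multline*}
X^+(p)\otimes1\otimes1+(-1)^{N_1}Y^+(p)\otimes1\\
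+(-1)^{N_1+N_2}\sum_{\br,\bs}L^-_\br(p)\otimes L^-_\bs(\bC_1p_\br)\otimes
X^+(\bC_1\bC_2p_{\br+\bs})\,,
\end{multline*}
and both iterated coproducts of $X^-(p)$ equal
\begin{align*}
\sum_{\br,\bs}X^-(\bC_2\bC_3p_{\br+\bs})\otimes L^+_\br(\bC_3p_\bs)\otimes
L^+_\bs(p)+1\otimes Y^-(p)+1\otimes1\otimes X^-(p)\,.
\end{align*}
Coassociativity on $\K_{M,N}$ is standard. Theorem \ref{thm:main} is proved.\qed

\end{document}
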